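\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{method}{Method}
\newtheorem*{assumption}{Assumption $\mathfrak A$}
\newtheorem*{remarks}{Remarks}
\newcommand{\RR}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Joint row and rank sparsity and the local minima\\ of matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sampling rate at which factorized least squares with a row penalty, the standard nonconvex criterion for matrix completion, has no spurious local minima. For an $n\times n$ matrix of rank $r$, coherence $\mu$ and condition number $\kappa$, the best earlier guarantee needs order $n(\mu r\kappa\log n+\mu^2r^2\kappa^2)$ entries. We prove that order $n\mu r\kappa\log n$ entries suffice. We also construct matrices for which spurious local minima appear below this order, so that the factor $\kappa$, which convex methods avoid, is unavoidable here. With noise, every second-order stationary point satisfies an oracle inequality. The main tool is a uniform inequality for entry sampling. It splits the estimation error into pieces that are both row sparse and of low rank, in the sense of a factorization norm, and charges each piece the product of the two quantities.
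\end{abstract}

\section{Introduction}

In the matrix completion model
\begin{equation}\label{model}
Y_{ij}=A_{ij}+E_{ij},\qquad (i,j)\in\Omega,
\end{equation}
a nonzero $n_1\times n_2$ matrix $A$ of rank $r$ is observed, with errors $E_{ij}$, on a random set $\Omega$ that contains each position independently with probability $p$. Put $n=n_1+n_2$. Let $d_1\ge d_2\ge\cdots$ be the singular values of $A$, and let $\kappa=d_1/d_r$. Let $\nu$ be the largest diagonal entry of the projections on the column space and on the row space of $A$. In terms of the usual coherence parameter, $\nu=\mu r/(n_1\wedge n_2)$. The matrix $A$ has $r(n-r)$ free parameters, and in general it is not identifiable unless $p$ is at least of order $\nu\log n$ [Cand\`es and Tao (2010)].

Two classes of methods are in common use. The first minimizes a convex criterion over all $n_1\times n_2$ matrices. It attains the identifiability limit, but it works with $n_1n_2$ unknowns.

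The second class writes the estimate as $W_1W_2'$, with factors that have $r$ columns, and applies a local search to the $nr$ entries of the factors. A penalty on the rows keeps the factors incoherent. The criterion is not convex. Ge, Lee and Ma (2016) discovered that all its local minima are nevertheless global, provided $p$ is large enough. How large $p$ has to be has remained open. The best sufficient condition known to us is quadratic in $\mu r\kappa$ [Chen and Li (2019)], and it is vacuous once $r$ exceeds $\sqrt n$. We show that the answer is
\[
p\asymp \nu\kappa\log n .
\]

Our approach has a parallel in a different problem. In multivariate response regression, Bunea, She and Wegkamp (2012) observed that a matrix of rank $r$ whose nonzero rows lie in an unknown set $J$ should be charged the \emph{product} $r|J|$, times a logarithm, on top of the cost of its row space. This can be far less than the cost of either structure taken alone. They also used the first-order conditions of a rank-constrained, row-penalized criterion to control the rows of its minimizer.

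Nothing is assumed to be sparse in (\ref{model}). However, the error of a candidate solution has low rank, and only few of its rows can be large. Earlier analyses pay a factor $\sqrt{np}$ for controlling the sampled size of this error. We sort the rows by size and charge each group the product of its cardinality and a proxy for its rank. This replaces $\sqrt{np}$ by $\log n$.

Section~\ref{sec-oracle} defines the estimators and gives an oracle inequality for all their second-order stationary points (Theorem~\ref{th-oracle}). The absence of spurious local minima follows (Theorem~\ref{th-exact}). Section~\ref{sec-sharp} shows that the sampling rate is sharp (Theorem~\ref{th-lower}), and Section~\ref{sec-sampling} states the sampling inequality (Theorem~\ref{th-sampling}). Section~\ref{sec-comp} treats approximate stationary points. All proofs are in the Appendix.

\subsection{Background}

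Nuclear norm minimization for (\ref{model}) was analyzed by Cand\`es and Recht (2009). Hariri (2026) and Yan et al.\ (2026) recently proved that it is exact for $p\gtrsim\nu\log n$, whatever the value of $\kappa$.

Row penalties for factorized criteria go back to Keshavan, Montanari and Oh (2010) and Sun and Luo (2016). Row constraints were used by Chen and Wainwright (2015) and Zheng and Lafferty (2016). These papers study algorithms started near the truth. In this line of work, Cai, Lu and You (2026) obtained sample sizes that are linear in $r$, up to logarithms, for two Riemannian methods with a tailored initialization. Such results describe the path of one algorithm, and leave open whether there are local minima away from it.

The criterion as a whole was studied by Ge, Lee and Ma (2016) for positive semidefinite $A$, and by Ge, Jin and Zheng (2017) in general. Chen and Li (2019) lowered the sampling rate in the semidefinite case, and proved an oracle inequality for local minima. Chen, Li and Ma (2022) extended that analysis to other parametrizations, including the rectangular one. Table~\ref{tab} compares the conditions.

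\begin{table}[h]
\centering
\caption{Order of $np$ that excludes spurious local minima, for $n_1\asymp n_2$}\label{tab}
\medskip
\begin{tabular}{rl}
\hline
Ge, Jin and Zheng (2017): & $\mu^4r^6\kappa^6\log n$\\
Chen and Li (2019): & $\mu r\kappa\log n+\mu^2r^2\kappa^2$\\
Sufficient, by Theorem~\ref{th-exact}: & $\mu r\kappa\log n$\\
Necessary, in the range of Theorem~\ref{th-lower}: & $\mu r\kappa\log n$\\
\hline
\end{tabular}
\end{table}

\section{Local minima under row restrictions: Estimation procedures and oracle inequalities}

We write $M'$ for the transpose of a matrix $M$, $\|M\|_F$ for its Frobenius norm and $d_1(M)$ for its largest singular value. The largest Euclidean norm of a row of $M$ is $\|M\|_{2,\infty}$, and the largest absolute entry is $\|M\|_\infty$. The matrix $M_\Omega$ agrees with $M$ on $\Omega$ and is zero elsewhere. The letters $c,C,C_0,\ldots$ denote positive numerical constants, and $\lesssim$ hides such a constant.

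\subsection{The penalized and the constrained estimator}\label{sec-oracle}

Stack $W_1\in\RR^{n_1\times r}$ on $W_2\in\RR^{n_2\times r}$ to form $W\in\RR^{n\times r}$, with rows $w_1,\ldots,w_n$. Let
\[
L(W)=\frac1p\bigl\|(W_1W_2'-Y)_\Omega\bigr\|_F^2+\frac14\bigl\|W_1'W_1-W_2'W_2\bigr\|_F^2 .
\]
The second term balances the factors. We consider two ways of restricting the rows.

\begin{method}[Row penalty]\label{m1}
Minimize over $\RR^{n\times r}$ the criterion of Ge, Jin and Zheng (2017),
\[
F(W)=L(W)+\lambda\sum_{i=1}^n(\|w_i\|-\alpha)_+^4 .
\]
We call $W$ \emph{second-order stationary} if $\nabla F(W)=0$ and $\nabla^2F(W)\succeq0$.
\end{method}

\begin{method}[Row constraint]\label{m2}
Minimize $L(W)$ subject to $\|W\|_{2,\infty}\le\alpha$. We call a feasible $W$ \emph{second-order stationary} if there are multipliers $\theta_i\ge0$, equal to zero when $\|w_i\|<\alpha$, such that
\[
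\nabla L(W)+\diag(\theta)W=0,\qquad \nabla^2L(W)[D,D]+\sum_i\theta_i\|D_i\|^2\ge0 .
\]
The inequality is required for all \emph{tangent} $D$, meaning that the rows $D_i$ satisfy $\langle w_i,D_i\rangle=0$ whenever $\|w_i\|\ge\alpha$.
\end{method}

For both methods, every local minimum is second-order stationary. For Method~\ref{m2} this holds because the gradients of the active constraints are linearly independent.

Let $\rho^2$ be $1/p$ times the largest squared norm of a row or column of $Y_\Omega$. This number is observed. We make the following assumption on the tuning parameters.

\begin{assumption}
$\alpha^2\ge4\nu d_1$ and, for Method~\ref{m1}, $\lambda\ge1\vee(\rho^2/\alpha^4)$.
\end{assumption}

The first result needs no lower bound on the singular values, and it allows $r$ to exceed the rank of $A$.

\begin{theorem}\label{th-oracle}
Let $A$ have rank at most $r$, and let $p\ge C\nu\log n$ with $C$ large enough. With probability at least $1-n^{-9}$, the following holds for all $E$ and all tuning parameters that satisfy Assumption~$\mathfrak A$. Every second-order stationary point $W$ of Method~\ref{m1} or Method~\ref{m2} satisfies
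\begin{equation}\label{oracle}
\|W_1W_2'-A\|_F^2\lesssim\sum_{j=1}^r\Bigl(\frac{C\alpha^2\log n}{p}-d_j\Bigr)_+^2+\frac{r\,d_1^2(E_\Omega)}{p^2}.
\end{equation}
\end{theorem}

Singular values above the level $C\alpha^2\log(n)/p$ contribute nothing to the sum. This gives our main result.

\begin{theorem}\label{th-exact}
Let $A$ have rank $r$, let Assumption~$\mathfrak A$ hold, and suppose that
\begin{equation}\label{rate}
p\ge C\,\frac{\alpha^2}{d_r}\log n
\end{equation}
with $C$ large enough. For $\alpha^2\asymp\nu d_1$, this condition reads $p\gtrsim\nu\kappa\log n$. With probability at least $1-n^{-9}$, every second-order stationary point of either method satisfies
\[
\|W_1W_2'-A\|_F^2\lesssim r\,d_1^2(E_\Omega)/p^2 .
\]
If $E=0$, every such point is a global minimum and has $W_1W_2'=A$.
\end{theorem}

\begin{remarks}
(1) For independent $N(0,\sigma^2)$ errors, $d_1(E_\Omega)\lesssim\sigma\sqrt{np}$ with high probability [Bandeira and van Handel (2016)]. Every local minimum then has squared error $\lesssim\sigma^2nr/p$, the order given by counting parameters. No relation between $\sigma$ and $d_r$ is needed.

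(2) If $E=0$, Bernstein's inequality gives $\rho^2\lesssim\nu d_1^2$ with high probability, so any $\lambda\ge C/\nu$ is allowed. The earlier analyses also bound $\lambda$ from above, because they test the Hessian in the direction of the truth, where the penalty has positive curvature. We use a tangent direction instead. This is what makes (\ref{rate}) linear in $\kappa$, and what lets us treat Method~\ref{m2}.

(3) Both theorems also hold in the setting of Ge, Lee and Ma (2016), with probability at least $1-2n^{-9}$. There $A\succeq0$ is $n\times n$, the data and $\Omega$ are symmetric, and $L(W)=\|(WW'-Y)_\Omega\|_F^2/(4p)$. The changes to the proof are listed in Appendix~\ref{app-exact}. The form of (\ref{oracle}) is due to Chen and Li (2019), whose level contains $\alpha^2\sqrt{n/p}$ in addition to $\alpha^2\log(n)/p$.
\end{remarks}

\subsection{Sharpness of the sampling rate}\label{sec-sharp}

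Let $n_1=n_2=m$ and $r\ge2$. Take disjoint sets $B_1,\ldots,B_r\subset\{1,\ldots,m\}$ of size $b$, with $rb\le m/2$, and put
\begin{equation}\label{blocks}
A=\kappa\sum_{l<r}1_{B_l}1_{B_l}'+1_{B_r}1_{B_r}',\qquad\kappa\ge1 .
\end{equation}
This matrix has rank $r$, condition number $\kappa$, $\nu=1/b$ and $\nu d_1=\kappa$. Its coherence is $\mu=m/(rb)$, which may be as small as $2$.

\begin{theorem}\label{th-lower}
Fix $\beta\in(0,1)$. Let $A$ be given by (\ref{blocks}), with $b\le m^{1-\beta}$ and $\kappa\le m^{\beta/100}$, and let $E=0$. Suppose that
\[
16\,\nu\log m\le p\le\frac12\wedge\frac{\beta}{64}\,\nu\kappa\log m .
\]
With probability tending to one as $m\to\infty$, both methods have a local minimum that is not global, for all $\alpha^2\ge\nu d_1$ and all $\lambda\ge0$.
\end{theorem}

\begin{remarks}
(1) If $\alpha^2<\nu d_1$, the balanced factors of (\ref{blocks}) are themselves penalized or infeasible. So the theorem covers every choice of tuning parameters that leaves them unrestricted.

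(2) Bounded $\kappa$ is covered by the argument of Cand\`es and Tao (2010). If $p\le\frac12\wedge\frac14\nu\log(rb)$ and $rb\to\infty$, then with probability tending to one some row of some block has no observed entry. Changing the sign of that row gives a second global minimum. Hence (\ref{rate}) cannot be weakened, in general, by more than a constant factor. We have proved the necessity of the factor $\kappa$ only in the stated range, that is, for $\mu r\ge m^\beta$ and $\kappa\le m^{\beta/100}$.

(3) For $\nu\log m\ll p\ll\nu\kappa\log m$, nuclear norm minimization recovers (\ref{blocks}) exactly, while the factorized criterion has spurious local minima.
\end{remarks}

\subsection{A sampling inequality of product type}\label{sec-sampling}

Theorem~\ref{th-oracle} rests on the following result.

\begin{theorem}\label{th-sampling}
Let $n\ge2$, $\nu>0$ and $0<\eps\le1$. Fix a projection matrix $P$ on $\RR^n$ with $P_{ii}\le\nu$ for all $i$, and put $\mathcal T=\{T\in\RR^{n\times n}:(I-P)T(I-P)=0\}$. Let $\Omega$ contain each element of a fixed set $\mathcal E\subseteq\{1,\ldots,n\}^2$ independently with probability $p$. With probability at least $1-n^{-9}$, for all $T\in\mathcal T$ and all matrices $X$ with $n$ rows, the matrix $H=T+XX'$ satisfies
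\[
\Bigl|\sum_{e\in\Omega}H_e^2-p\sum_{e\in\mathcal E}H_e^2\Bigr|
\le\eps p\|H\|_F^2+\frac{C\log n}{\eps^3}\bigl\{\nu\|T\|_F^2+\|X\|_{2,\infty}^2\|X\|_F^2\bigr\}.
\]
\end{theorem}

\begin{remarks}
(1) To read the last term, let $n_1\asymp n_2$, let $\mu$ and $\kappa$ be bounded, and let the entries of $A$ and $T$ be of order one. Then $\alpha^4\asymp r$. If $X$ has rows of length about $\alpha$ on a set $J$ and is zero elsewhere, the expression in braces is of order $nr+|J|r$. This is the parameter count of Bunea, She and Wegkamp (2012).

(2) Their union bound over supports controls a Gaussian linear form. It does not suffice for the sampled squares above, so we combine the product count with a coding argument, several parts of which are borrowed. Grouping entries by magnitude follows Bourgain (2014) and Haviv and Regev (2017). One potential for all scales, the relative entropy, is used for subsampled Fourier matrices by Burstein, Iosevich and Krause (2026). The log-determinant potential comes from online learning [Christiano (2014)]. Related bounds for matrices of bounded max-norm, with further logarithms and no adaptation to the sizes of the rows, underlie Foygel and Srebro (2011).
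\end{remarks}

\section{Computational issues}\label{sec-comp}

An algorithm finds a stationary point only approximately. The conclusion of Theorem~\ref{th-exact} is stable under such errors.

\begin{theorem}\label{th-approx}
Under the conditions of Theorem~\ref{th-exact}, the following holds with probability at least $1-n^{-9}$. If $\|\nabla F(W)\|_F\le g\le\alpha^3/8$ and $\nabla^2F(W)\succeq-c\,d_rI$, then
\[
\|W_1W_2'-A\|_F^2\lesssim\frac{r\,d_1^2(E_\Omega)}{p^2}+\frac{g^2}{d_r}.
\]
\end{theorem}

The criterion $F$ is nonnegative and has bounded level sets, and its Hessian is Lipschitz on bounded sets. General purpose methods, such as the cubic regularization of Nesterov and Polyak (2006), therefore reach a point of this kind from any starting value. The number of steps is polynomial in $1/g$, $1/d_r$, the initial value of $F$ and the Lipschitz constant. Neither a spectral initialization nor sample splitting is needed.

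\appendix
\section{Appendix}

Let $A=U_0\diag(d_j)V_0'$ be a compact singular value decomposition. Stack $U_0\diag(\sqrt{d_j})$ on $V_0\diag(\sqrt{d_j})$, and add zero columns if necessary, to obtain $U\in\RR^{n\times r}$ with rows $u_i$. Let $P$ be the projection on the column space of $U$, and let $S=\diag(I_{n_1},-I_{n_2})$. Then
\begin{equation}\label{factsU}
U_1U_2'=A,\qquad U'SP=0,\qquad P_{ii}\le\nu,\qquad\|u_i\|^2\le\nu d_1,
\end{equation}
and $U'U$ has eigenvalues $2d_1,\ldots,2d_r$. Under Assumption~$\mathfrak A$, $\|u_i\|\le\alpha/2$.

These facts, and $P$ itself, do not change when $U$ is multiplied on the right by an orthogonal matrix. Given $W$, we choose that matrix so that $U'W$ is symmetric and positive semidefinite. We write
\[
\Delta=W-U,\qquad\Gamma=\Delta'\Delta,\qquad\delta=\|WW'-UU'\|_F,\qquad\xi=\|W\Delta'\|_F,\qquad\eta=\frac{\sqrt r\,d_1(E_\Omega)}{p}.
\]
Note that $\|W_1W_2'-A\|_F\le\delta$.

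\subsection{Proof of Theorem~\ref{th-oracle}}

For $g,h\ge0$, call $W$ \emph{$(g,h)$-critical} if $\|W\|_{2,\infty}\le2\alpha$ and there are $\theta_i\ge0$, equal to zero when $\|w_i\|<\alpha$, such that
\begin{align}
\|\nabla L(W)+\diag(\theta)W\|_F&\le g,\label{first}\\
\nabla^2L(W)[D,D]+\sum_i\theta_i\|D_i\|^2&\ge-h\|D\|_F^2\quad\text{for all tangent }D.\label{second}
\end{align}
Second-order stationary points are $(0,0)$-critical. This holds by definition for Method~\ref{m2}, and by Lemma~\ref{lem-rows} below for Method~\ref{m1}. We show that, with probability at least $1-n^{-9}$, every $(g,h)$-critical $W$ satisfies
\begin{equation}\label{basic}
\delta^2\le C_1\Bigl\{\Bigl(\frac{\alpha^2\log n}{p}+h\Bigr)\|\Delta\|_F^2+g\|\Delta\|_F+\eta^2\Bigr\}.
\end{equation}

\medskip\noindent\emph{Step 1: Identities.}
Put $T=U\Delta'+\Delta U'$, $Z=\Delta\Delta'$ and $H=T+Z=WW'-UU'$. The matrix $M=U'\Delta$ is symmetric, and $a=\langle U'W,\Gamma\rangle$ is nonnegative. We have
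\[
\|T\|_F^2=2\langle U'U,\Gamma\rangle+2\|M\|_F^2,\qquad\langle T,Z\rangle=2\langle M,\Gamma\rangle,\qquad\|Z\|_F=\|\Gamma\|_F .
\]
Since $U'W=U'U+M$ and $W'\Delta=M+\Gamma$, it follows that
\begin{equation}\label{ident}
\delta^2=2a+2\|M+\Gamma/2\|_F^2+\tfrac12\|\Gamma\|_F^2,\qquad
\langle H,H+Z\rangle=2a+2\|W'\Delta\|_F^2 .
\end{equation}
The first identity gives $\|Z\|_F\le\sqrt2\,\delta$, and hence $\|T\|_F\le(1+\sqrt2)\delta$. We obtain the standard bounds [cf.\ Ge, Jin and Zheng (2017)]
\begin{equation}\label{standard}
\|\Gamma\|_F^2\le2\delta^2,\qquad\|U\Delta'\|_F^2=\langle U'U,\Gamma\rangle\le3\delta^2 .
\end{equation}
In particular $\xi\le4\delta$. From $W'W=U'W+W'\Delta$ we also get
\begin{equation}\label{xi}
\xi^2=\langle W'W,\Gamma\rangle\le a+\sqrt2\,\delta\|W'\Delta\|_F .
\end{equation}

The criterion for complete, noiseless data is
\begin{equation}\label{L0}
L_0(W)=\|W_1W_2'-A\|_F^2+\tfrac14\|W'SW\|_F^2=\tfrac14\|WW'-UU'\|_F^2+\tfrac12\|U'SW\|_F^2 .
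\end{equation}
The second equality follows from $4\|W_1W_2'-A\|_F^2=\|H\|_F^2-\langle H,SHS\rangle$ and $\langle H,SHS\rangle=\|W'SW\|_F^2-2\|U'SW\|_F^2$.

\medskip\noindent\emph{Step 2: Comparison of $L$ and $L_0$.}
Let $\eps\in(0,1]$ be a numerical constant, to be fixed in Step 4. Until then, implied constants do not depend on $\eps$. Put $\tau=\log(n)/(\eps^3p)$. We have $\tau\nu\le\eps$ once the constant in the theorem is at least $\eps^{-4}$. We work on the event of Theorem~\ref{th-sampling}, with $\mathcal E$ the upper right $n_1\times n_2$ block.

For $X\in\RR^{n\times r}$, let $N(X)=\|UX'\|_F+\|XX'\|_F$. The fitted matrix at $U+X$ differs from $A$ by the upper right block of $(UX'+XU')+XX'$. This block has rank at most $2r$ and Frobenius norm at most $2N(X)$. Its inner product with $E_\Omega/p$ is therefore at most $2\sqrt2\,\eta N(X)$ in absolute value. Since $UX'+XU'\in\mathcal T$, Theorem~\ref{th-sampling} gives
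\begin{equation}\label{close}
\bigl|(L-L_0)(U+X)-\|E_\Omega\|_F^2/p\bigr|\lesssim\eps N(X)^2+\tau\|X\|_{2,\infty}^2\|X\|_F^2+\eta N(X).
\end{equation}
Let $W$ be $(g,h)$-critical, and define
\[
R=\eps\delta^2+(\tau\alpha^2+h)\|\Delta\|_F^2+g\|\Delta\|_F+\eta\delta .
\]
Call $X$ \emph{admissible} if $\|X\|_{2,\infty}\le3\alpha$, $\|X\|_F\le\|\Delta\|_F$ and $N(X)\lesssim\delta$. By (\ref{standard}), $\Delta$ is admissible. For admissible $X$ and $0\le s\le1$, we have $N(\Delta+sX)\le2N(\Delta)+2N(X)$. So (\ref{close}) shows that the polynomial
\[
s\mapsto(L-L_0)(W+sX)-\|E_\Omega\|_F^2/p
\]
is $\lesssim R$ in absolute value on $[0,1]$. Its degree is at most four, so its coefficients are $\lesssim R$ as well. Thus, for admissible $X$,
\begin{equation}\label{derivs}
|\langle\nabla(L-L_0)(W),X\rangle|+|\nabla^2(L-L_0)(W)[X,X]|\lesssim R .
\end{equation}

\medskip\noindent\emph{Step 3: The first-order condition.}
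We have $W\Delta'+\Delta W'=H+Z$ and $U'SW=U'S\Delta$. By (\ref{L0}) and (\ref{ident}),
\[
\langle\nabla L_0(W),\Delta\rangle=a+\|W'\Delta\|_F^2+\|U'S\Delta\|_F^2 .
\]
If $\|w_i\|\ge\alpha$, then $\langle w_i,w_i-u_i\rangle\ge\alpha^2/2$. Testing (\ref{first}) against $\Delta$ and using (\ref{derivs}), we find
\begin{equation}\label{mult}
a+\|W'\Delta\|_F^2+\frac{\alpha^2}2\sum_i\theta_i\lesssim R .
\end{equation}
Together with (\ref{xi}), this yields
\begin{equation}\label{xismall}
\xi^2\lesssim R+\delta\sqrt R .
\end{equation}

\medskip\noindent\emph{Step 4: The second-order condition.}
Let $D$ be the tangent, admissible direction of Lemma~\ref{lem-direction} below. By (\ref{L0}),
\[
\nabla^2L_0(W)[D,D]=\tfrac12\|WD'+DW'\|_F^2+\langle H,DD'\rangle+\|U'SD\|_F^2 .
\]
Since $\|H+Z\|_F\le2\xi$, the lemma gives $\|H+DD'\|_F\lesssim\xi$. Hence $\langle H,DD'\rangle\le-\delta^2+C\delta\xi$. The other two terms are $\lesssim\xi^2\lesssim\delta\xi$. Moreover, $\sum_i\theta_i\|D_i\|^2\le2\alpha^2\sum_i\theta_i\lesssim R$ by (\ref{mult}), and $h\|D\|_F^2\le R$.

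Inserting these bounds and (\ref{derivs}) in (\ref{second}) gives $\delta^2\lesssim\delta\xi+R$, and so $\delta^2\lesssim\xi^2+R$. By (\ref{xismall}), $\delta^2\le C_0R$, where $C_0\ge1$ does not depend on $\eps$. We now fix $\eps=1/(4C_0)$ and use $C_0\eta\delta\le\delta^2/4+C_0^2\eta^2$. This proves (\ref{basic}).

\medskip\noindent\emph{Step 5: Conclusion.}
Take $g=h=0$ and put $\omega=C_1\alpha^2\log(n)/p$. By (\ref{standard}), $\delta^2/2\ge\{\|\Gamma\|_F^2+\langle U'U,\Gamma\rangle\}/10$. Subtracting this from (\ref{basic}),
\[
\frac{\delta^2}2\le\frac1{10}\bigl\{\langle10\,\omega I-U'U,\Gamma\rangle-\|\Gamma\|_F^2\bigr\}+C_1\eta^2 .
\]
As $\Gamma\succeq0$, the expression in braces is at most $\frac14\|(10\,\omega I-U'U)_+\|_F^2=\sum_{j\le r}(5\omega-d_j)_+^2$. This is (\ref{oracle}). \qed

\begin{lemma}\label{lem-rows}
Under Assumption~$\mathfrak A$, if $\|\nabla F(W)\|_F\le g\le\alpha^3/8$ and $\nabla^2F(W)\succeq-hI$, then $W$ is $(g,h)$-critical.
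\end{lemma}

\begin{proof}
Put $\theta_i=4\lambda(\|w_i\|-\alpha)_+^3/\|w_i\|$, with $\theta_i=0$ if $w_i=0$. The penalty has gradient $\diag(\theta)W$. Its second derivative in a tangent direction $D$ is $\sum_i\theta_i\|D_i\|^2$. So (\ref{first}) and (\ref{second}) hold, and it remains to show that $t=\|W\|_{2,\infty}\le2\alpha$.

Suppose that $t>2\alpha$. By symmetry, we may assume that a longest row $w_i$ belongs to $W_1$. Then $\bar\theta=\max_j\theta_j=\theta_i\ge\lambda t^2/2$. We first claim that
\begin{equation}\label{imbalance}
W'SW\succeq-(\bar\theta/2+g^{2/3})I .
\end{equation}
Let $v$ be a unit eigenvector of $W'SW$ with eigenvalue $-\zeta<0$. Then $\zeta=\|W_2v\|^2-\|W_1v\|^2$, so $\|W_1v\|^2\le\|Wv\|^2/2$ and $\zeta\le\|Wv\|^2$. Differentiate $F$ in the direction $SWvv'$, which has norm $\|Wv\|$. The product $W_1W_2'$ has derivative zero. The balancing term has derivative $-\zeta\|Wv\|^2$. The penalty has derivative $\sum_j\theta_jS_{jj}\langle w_j,v\rangle^2\le\bar\theta\|Wv\|^2/2$. Hence $\zeta\le\bar\theta/2+g/\sqrt\zeta$, which implies (\ref{imbalance}).

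Next, differentiate $F$ in the direction that has $i$th row $w_i$ and is zero elsewhere. With $\hat A=W_1W_2'$, the sampled term has derivative
\[
\frac2p\sum_{j:(i,j)\in\Omega}(\hat A_{ij}-Y_{ij})\hat A_{ij}\ge-\frac1{2p}\sum_{j:(i,j)\in\Omega}Y_{ij}^2\ge-\frac{\rho^2}2 .
\]
The balancing term has derivative $w_i'W'SWw_i$, and the penalty has derivative $\bar\theta t^2$. The total is at most $gt$. Using (\ref{imbalance}), $\rho^2\le\lambda\alpha^4$, $\lambda\ge1$ and $\alpha<t/2$, we get
\[
\frac{\lambda t^4}4\le\frac{\bar\theta t^2}2\le\frac{\rho^2}2+gt+g^{2/3}t^2\le\Bigl(\frac1{32}+\frac1{64}+\frac1{16}\Bigr)\lambda t^4 .
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-direction}
Let $\alpha^2\ge4\nu d_1$. For every $W$ there is a tangent $D$ such that $\|D\|_{2,\infty}^2\le2\alpha^2$, $\|D\|_F\le\|\Delta\|_F$, $N(D)\lesssim\delta$ and
\[
\|WD'\|_F+\|U'SD\|_F+\|DD'-\Delta\Delta'\|_F\lesssim\xi .
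\]
\end{lemma}

\begin{proof}
Let $v_k$ be orthonormal eigenvectors of $\Gamma$, with eigenvalues $\gamma_k$. Let $Q$ be the projection on the span of those with $\gamma_k\le8d_1$, and put $D^0=P\Delta Q$. Then $d_1^2(D^0)\le8d_1$. By (\ref{factsU}), $\|D^0\|_{2,\infty}^2\le8\nu d_1\le2\alpha^2$ and $U'SD^0=0$. For any $X$ with $r$ columns, $\|X\Delta'\|_F^2=\sum_k\gamma_k\|Xv_k\|^2\ge\|XQ\Delta'\|_F^2$. Hence
\[
\|W(D^0)'\|_F\le\xi,\qquad\|U(D^0)'\|_F\le\|U\Delta'\|_F .
\]
If $\gamma_k>8d_1$, then $\|Uv_k\|\le\sqrt{2d_1}\le\|\Delta v_k\|/2$, and so $\|Wv_k\|^2\ge\gamma_k/4$. This gives $\|\Delta(I-Q)\Delta'\|_F\le2\xi$. Also $(I-P)Z=(I-P)W\Delta'$, so that $\|Z-PZP\|_F\le2\xi$. Consequently,
\[
\|D^0(D^0)'-Z\|_F\le4\xi .
\]

We now make the direction tangent. Put $c_i=\langle w_i,D_i^0\rangle/\|w_i\|^2$ if $\|w_i\|\ge\alpha$, and $c_i=0$ otherwise. Let $D^1=\diag(c_i)W$ and $D=D^0-D^1$. Then $D$ is tangent, $\|D_i\|\le\|D_i^0\|$ and $|c_i|\le\sqrt2$. Since $D^0=PD^0$, we have $|\langle w_i,D_i^0\rangle|\le\sqrt\nu\,\|D^0w_i\|$. Therefore
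\[
\|D^1\|_F^2\le\frac{\nu}{\alpha^2}\|D^0W'\|_F^2\le\frac{\xi^2}{4d_1}.
\]
It follows that $\|U(D^1)'\|_F\le\xi$, $\|U'SD^1\|_F\le\xi$ and $\|D^0(D^1)'\|_F\le\sqrt2\,\xi$. Next, $\|\Delta(D^1)'\|_F=\|\Delta W'\diag(c_i)\|_F\le\sqrt2\,\xi$. Hence $\|W(D^1)'\|_F\le3\xi$, and
\[
\|D^1(D^1)'\|_F=\|\diag(c_i)W(D^1)'\|_F\le3\sqrt2\,\xi .
\]
Adding these bounds proves the displayed claim. Finally, $N(D)\lesssim N(\Delta)+\xi\lesssim\delta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th-exact} and~\ref{th-approx}}\label{app-exact}

Condition (\ref{rate}) implies $p\ge C\nu\log n$, so (\ref{basic}) is available. By (\ref{standard}), $\|\Delta\|_F^2\le3\delta^2/(2d_r)$. Take $C$ large in (\ref{rate}), and let $h\le cd_r$ with $c$ small. The first term on the right of (\ref{basic}) is then at most $\delta^2/2$. Hence $\delta^2\lesssim g\delta/\sqrt{d_r}+\eta^2$, that is,
\[
\delta^2\lesssim\eta^2+g^2/d_r .
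\]
With Lemma~\ref{lem-rows}, this proves Theorem~\ref{th-approx}. The case $g=h=0$ gives the bound in Theorem~\ref{th-exact}. If also $E=0$, then $\delta=0$ and $W=U$. The criterion vanishes there, so $W$ is a global minimum. \qed

\medskip
For the semidefinite case in Remark (3) after Theorem~\ref{th-exact}, take $UU'=A$ and $S=0$. Then $L_0(W)=\|WW'-UU'\|_F^2/4$, and $U'U$ has eigenvalues $d_j$, which changes only constants. We obtain (\ref{close}) by applying Theorem~\ref{th-sampling} once to the positions above the diagonal and once to the diagonal. In Lemma~\ref{lem-rows} there is no balancing term, and the sampled term has derivative at least $-\rho^2/4$. The rest is unchanged.

\subsection{Proof of Theorem~\ref{th-lower}}

Write $B=B_r$, $\ell=(\beta/8)\log m$ and $s=\lceil\ell/p\rceil+\lceil1/p\rceil$. Then $ps\le\ell+2$ and $16\log m\le pb\le\kappa\ell/8$. Call row $i$ and column $j$ \emph{neighbors} if $(i,j)\in\Omega$. Call an index \emph{free} if it lies in none of the sets $B_l$. We show that, with probability tending to one, the following hold.
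\begin{itemize}
\item[(a)] Each row and each column with index in $B$ has between $pb/2$ and $2pb$ neighbors in each $B_l$.
\item[(b)] There are sets $I_1$ of $s$ free rows and $I_2$ of $s$ free columns with $\Omega\cap(I_1\times I_2)=\emptyset$, such that each column in $B$ has at least $\ell/2$ neighbors in $I_1$, and each row in $B$ has at least $\ell/2$ neighbors in $I_2$.
\end{itemize}
Claim (a) concerns at most $m$ binomial counts. By Chernoff's bound, each fails with probability at most $2e^{-pb/8}\le2m^{-2}$.

For (b), consider a pool of $q$ free rows with $pq\ge16\log m$, so that $q\ge s$. With probability at least $1-1/m$, each column in $B$ has at least $8\log m$ neighbors in the pool. Select the first $\lceil\ell/p\rceil$ rows of the pool. A given column has fewer than $\ell/2$ neighbors among them with probability at most $e^{-\ell/8}=m^{-\beta/64}$. For each such column in $B$, add $\lceil\ell/2\rceil$ of its neighbors from the pool. The expected number of added rows is at most $\lceil\ell/2\rceil\,b\,m^{-\beta/64}$. This is $o(1/p)$, because $pb\le m^{\beta/100}\log m$. By Markov's inequality, the selection has at most $s$ rows with probability tending to one. We fill it up to size $s$.

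Apply this to the pool of all free rows, which has size at least $m/2\ge b$, to get $I_1$. This uses only positions in the columns $B$. Given $I_1$, each free column has no neighbor in $I_1$, independently, with probability $(1-p)^s\ge e^{-2ps}\ge e^{-4}m^{-\beta/4}$. So the number $q$ of such columns is at least $cm^{1-\beta/4}$ with probability tending to one, and then $pq\ge cm^{3\beta/4}\log m$. The positions in the rows $B$ and the free columns have not been used. We apply the same selection to this pool of columns to get $I_2$. This proves (b).

Assume (a) and (b). Let $W_1^*$ and $W_2^*$ both have $l$th column $\sqrt\kappa\,1_{B_l}$ for $l<r$. Let their last columns be $\sqrt\kappa\,1_{I_1}$ and $\sqrt\kappa\,1_{I_2}$. These factors are balanced, and $\|W^*\|_{2,\infty}^2=\kappa\le\alpha^2$. They fit all observed entries outside $B\times B$, and they fit zero on $B\times B$. Thus
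\[
pF(W^*)=pL(W^*)=|\Omega\cap(B\times B)|>0,
\]
whereas $U$ is feasible and $F(U)=L(U)=0$.

It remains to show that $L(W)\ge L(W^*)$ near $W^*$. Write $x_i$ for the rows of $W_1$ and $y_j$ for those of $W_2$. For $i\in B$, consider the sum of $y_jy_j'$ over the neighbors $j\notin B$ of row $i$. At $W^*$ this matrix is diagonal, with entries at least $\kappa\ell/2$. So it dominates $(\kappa\ell/4)I$ in a neighborhood of $W^*$. The same holds with rows and columns exchanged. Since $A_{ij}=0$ when exactly one of $i,j$ lies in $B$, we have in this neighborhood
\begin{align*}
pL(W)&\ge\sum_{(i,j)\in\Omega\cap(B\times B)}(1-\langle x_i,y_j\rangle)^2+\frac{\kappa\ell}4\sum_{i\in B}(\|x_i\|^2+\|y_i\|^2)\\
&\ge pL(W^*)+\Bigl(\frac{\kappa\ell}4-2pb\Bigr)\sum_{i\in B}(\|x_i\|^2+\|y_i\|^2)\ge pL(W^*).
\end{align*}
The second line uses $2\langle x_i,y_j\rangle\le\|x_i\|^2+\|y_j\|^2$ and (a). As $F\ge L$, the point $W^*$ is a local minimum for both methods. \qed

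\subsection{Proof of Theorem~\ref{th-sampling}}

Replacing $(T,X)$ by $(cT,\sqrt cX)$ multiplies both sides by $c^2$. It is therefore enough to bound the left side by $\eps p\|H\|_F^2+C\eps^{-3}\log n$ for all pairs with
\begin{equation}\label{normal}
\nu\|T\|_F^2+\|X\|_{2,\infty}^2\|X\|_F^2\le1 .
\end{equation}
Put $K=\lceil\log_2n\rceil$ and $\Lambda=20/\eps$. Lemma~\ref{lem-code} below provides approximations $H^{(1)},\ldots,H^{(K)}$ of $H$, and words of lengths $\ell_1,\ldots,\ell_K$. They do not depend on $\Omega$.

Let $\mathcal E_k$ be the set of $e\in\mathcal E$ for which $k$ is the first index with $|H_e^{(k)}|\ge\Lambda2^{-k}$. The set $\mathcal E_1$ is empty, because $\|H^{(1)}\|_\infty\le4$. For $e\in\mathcal E_k$ with $k\ge2$,
\[
|H_e^{(k)}|\le|H_e^{(k-1)}|+6\cdot2^{-k}\le3\Lambda2^{-k},\qquad|H_e-H_e^{(k)}|\le\frac\eps{10}|H_e^{(k)}| .
\]
Define $f_k(e)=(H_e^{(k)})^2$ on $\mathcal E_k$ and $f_k(e)=0$ elsewhere. The function $f_k$ is determined by $k$ and the $k$th word. It takes values in $[0,9\Lambda^24^{-k}]$, and it vanishes if the word is empty.

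For a function $f$ on $\mathcal E$, write $\mathbb D(f)=\sum_\Omega f-p\sum_{\mathcal E}f$. If $f$ is fixed and $0\le f\le b$, Bernstein's inequality gives, with probability at least $1-2e^{-x}$,
\[
|\mathbb D(f)|\le\Bigl(2bxp\sum_{\mathcal E}f\Bigr)^{1/2}+\frac{bx}3\le\frac\eps4\,p\sum_{\mathcal E}f+\frac{3bx}\eps .
\]
We apply this to each $k\le K$ and each possible $k$th word of length $\ell\ge1$, with $x=20\,\ell\log n$. The total failure probability is at most $2K\sum_{\ell\ge1}n^{8\ell-20\ell}\le n^{-9}$. Outside this event, for all pairs satisfying (\ref{normal}), the function $f=\sum_kf_k$ obeys
\begin{equation}\label{Df}
|\mathbb D(f)|\le\frac\eps4\,p\sum_{\mathcal E}f+\frac{540\Lambda^2\log n}{\eps}\sum_k4^{-k}\ell_k\le\frac\eps4\,p\sum_{\mathcal E}f+\frac{C\log n}{\eps^3}.
\end{equation}

On $\bigcup_k\mathcal E_k$ we have $|H_e^2-f(e)|\le0.21\,\eps f(e)$ and $0.81f(e)\le H_e^2$. On the rest of $\mathcal E$ we have $|H_e|\le(\Lambda+2)/n$. Hence
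\begin{align*}
\Bigl|\sum_\Omega H_e^2-p\sum_{\mathcal E}H_e^2\Bigr|
&\le|\mathbb D(f)|+0.21\,\eps\Bigl(\sum_\Omega f+p\sum_{\mathcal E}f\Bigr)+(\Lambda+2)^2\\
&\le1.21\,|\mathbb D(f)|+0.42\,\eps p\sum_{\mathcal E}f+(\Lambda+2)^2 .
\end{align*}
Insert (\ref{Df}) and note that $1.21/4+0.42<0.81$. This completes the proof. \qed

\begin{lemma}\label{lem-code}
There is an alphabet of at most $n^8$ letters with the following property. For each pair $(T,X)$ satisfying (\ref{normal}), we have $\|H\|_\infty\le3$, and there are matrices $H^{(k)}$ and words of lengths $\ell_k$, $1\le k\le K$, such that
\[
\|H-H^{(k)}\|_\infty\le2^{1-k},\qquad\sum_{k=1}^K4^{-k}\ell_k\le258 .
\]
The matrices $H^{(1)},\ldots,H^{(k)}$ are determined by $k$ and the $k$th word, and they are zero if that word is empty.
\end{lemma}

\begin{proof}
\emph{Row sparse pieces.} Let $x_i$ be the rows of $X$ and $t=\|X\|_{2,\infty}$. Put $a_i=x_i/t$ and $b_i=tx_i$, both zero if $X=0$. Then $\|a_i\|\le1$, $\sum_i\|b_i\|^2\le1$ and
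\begin{equation}\label{twofact}
(XX')_{ij}=\langle a_i,b_j\rangle=\langle a_j,b_i\rangle .
\end{equation}
Let $J_l=\{i:\|b_i\|>2^{-l}\}$, so that $J_0$ is empty. Summing a geometric series for each $i$ gives the product count
\begin{equation}\label{count}
\sum_{l\ge1}4^{-l}|J_l|\le\frac43\sum_i\|b_i\|^2\le\frac43 .
\end{equation}
Let $G_l$ be the Gram matrix of the $n$ vectors $a_i1\{i\in J_l\}$ followed by the $n$ vectors $2^{l-1}b_j1\{j\in J_l\setminus J_{l-1}\}$. Then $\tr G_l\le2|J_l|$, and $G_l$ belongs to
\[
\mathcal G=\{G\in\RR^{2n\times2n}:G\succeq0,\ G_{ii}\le1\text{ for all }i\}.
\]

Suppose that $i,j\in J_k$, and let $l\le k$ be the first index with $i,j\in J_l$. By (\ref{twofact}), $(XX')_{ij}$ equals $2^{1-l}(G_l)_{i,n+j}$ if $j\notin J_{l-1}$, and $2^{1-l}(G_l)_{j,n+i}$ otherwise. So $(XX')_{ij}$ is a coordinate of
\[
z=(T,\ G_1,\ 2^{-1}G_2,\ \ldots,\ 2^{1-K}G_K),
\]
and the sets $J_1,\ldots,J_k$ determine which one. If $i\notin J_k$ or $j\notin J_k$, then $|(XX')_{ij}|\le2^{-k}$.

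\medskip\noindent\emph{A potential.} Let $\mathcal Z$ be the closed convex set of all vectors of the above form, with arbitrary $T\in\mathcal T$ and $G_l\in\mathcal G$. It does not depend on the pair $(T,X)$. On $\mathcal Z$, define
\[
\Psi=\nu\|T\|_F^2+\sum_{l=1}^K4^{-l}\psi(G_l),\qquad\psi(G)=\tr G-\log\det(I+G).
\]
We have $0\le\psi(G)\le\tr G$. So $\Psi$ is nonnegative, $\Psi(0)=0$, and its level sets are compact. By (\ref{normal}) and (\ref{count}), $\Psi(z)\le\nu\|T\|_F^2+\frac83\sum_i\|b_i\|^2\le3$. We claim that, for all $y,\tilde y\in\mathcal Z$,
\begin{equation}\label{convex}
\frac{\Psi(y)+\Psi(\tilde y)}2-\Psi\Bigl(\frac{y+\tilde y}2\Bigr)\ge\frac{\|y-\tilde y\|_\infty^2}{128}.
\end{equation}
Each term of $\Psi$ is convex, so we may treat them separately. Any $T\in\mathcal T$ equals $PT+(I-P)TP$, whence $\|T\|_\infty\le\sqrt{2\nu}\,\|T\|_F$. This shows that $\|H\|_\infty\le\sqrt2+1$. It also shows that the first term of $\Psi$ contributes $\nu\|T-\tilde T\|_F^2/4\ge\|T-\tilde T\|_\infty^2/8$ to the left side of (\ref{convex}).

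For $G,\tilde G\in\mathcal G$, put $V=I+(G+\tilde G)/2$ and $M=V^{-1/2}(G-\tilde G)V^{-1/2}/2$. The eigenvalues of $M$ lie in $(-1,1)$, and
\[
\frac{\psi(G)+\psi(\tilde G)}2-\psi\Bigl(\frac{G+\tilde G}2\Bigr)=-\frac12\log\det(I-M^2)\ge\frac{\|M\|_F^2}2 .
\]
On the other hand, $|G_{ij}-\tilde G_{ij}|\le2\|M\|_F(V_{ii}V_{jj})^{1/2}\le4\|M\|_F$. So the $l$th term of the sum contributes at least $4^{-l}\|G-\tilde G\|_\infty^2/32=\|2^{1-l}(G-\tilde G)\|_\infty^2/128$. This proves (\ref{convex}).

\medskip\noindent\emph{The words.} We maintain a closed convex set $\mathcal C$ that contains $z$, and the minimizer $y$ of $\Psi$ on $\mathcal C$. The minimizer exists, and it is unique by (\ref{convex}). At the start, $\mathcal C=\mathcal Z$ and $y=0$. For $k=1,\ldots,K$, stage $k$ proceeds as follows.
\begin{itemize}
\item Record the letter $(k,i)$ for each $i\in J_k\setminus J_{k-1}$.
\item While there are a coordinate $e$ and a sign $s$ with $s(z_e-y_e)\ge2^{-k}$, record the letter $(k,e,s)$ for one such pair. Intersect $\mathcal C$ with the half-space $\{u:s(u_e-y_e)\ge2^{-k}\}$, and recompute $y$.
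\end{itemize}
Suppose that one update replaces $y$ by $\tilde y$. Their midpoint lies in the old set $\mathcal C$, so $\Psi$ is at least $\Psi(y)$ there. By (\ref{convex}), $\Psi(\tilde y)\ge\Psi(y)+4^{-k}/64$. Throughout, $\Psi(y)\le\Psi(z)\le3$. So every stage ends, and the numbers $q_k$ of updates in the stages satisfy $\sum_k4^{-k}q_k\le192$.

The $k$th word consists of all letters recorded in the first $k$ stages. It determines $J_1,\ldots,J_k$ and all values of $y$ up to the end of stage $k$. Its length is $\ell_k=|J_k|+q_1+\cdots+q_k$. By (\ref{count}),
\[
\sum_k4^{-k}\ell_k\le\frac43+\frac43\cdot192\le258 .
\]
The number of possible letters is at most $K\{n+2(n^2+4Kn^2)\}\le11n^4\le n^8$.

At the end of stage $k$ we have $\|z-y\|_\infty<2^{-k}$. Define $H^{(k)}_{ij}$ as the coordinate of $y$ that corresponds to $T_{ij}$ plus, if $i,j\in J_k$, the coordinate that corresponds to $(XX')_{ij}$. Then $\|H-H^{(k)}\|_\infty\le2^{1-k}$, as required.
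\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} \textbf{44} 2479--2506.

Bourgain, J. (2014). An improved estimate in the restricted isometry problem. In \emph{Geometric Aspects of Functional Analysis}. Lecture Notes in Math. \textbf{2116}. Springer.

Bunea, F., She, Y. and Wegkamp, M. H. (2012). Joint variable and rank selection for parsimonious estimation of high-dimensional matrices. \emph{Ann. Statist.} \textbf{40} 2359--2388.

Burstein, W., Iosevich, A. and Krause, B. (2026). Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.

Cai, J.-F., Lu, X. and You, J. (2026). Near-optimal nonconvex matrix completion. arXiv:2609.17048.

Cand\`es, E. J. and Recht, B. (2009). Exact matrix completion via convex optimization. \emph{Found. Comput. Math.} \textbf{9} 717--772.

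Cand\`es, E. J. and Tao, T. (2010). The power of convex relaxation: Near-optimal matrix completion. \emph{IEEE Trans. Inform. Theory} \textbf{56} 2053--2080.

Chen, J. and Li, X. (2019). Model-free nonconvex matrix completion: Local minima analysis and applications in memory-efficient kernel PCA. \emph{J. Mach. Learn. Res.} \textbf{20}.

Chen, J., Li, X. and Ma, Z. (2022). Nonconvex matrix completion with linearly parameterized factors. \emph{J. Mach. Learn. Res.} \textbf{23}.

Chen, Y. and Wainwright, M. J. (2015). Fast low-rank estimation by projected gradient descent: General statistical and algorithmic guarantees. arXiv:1509.03025.

Christiano, P. (2014). Online local learning via semidefinite programming. In \emph{Proc. 46th ACM Symposium on Theory of Computing}.

Foygel, R. and Srebro, N. (2011). Concentration-based guarantees for low-rank matrix reconstruction. In \emph{Proc. 24th Conference on Learning Theory}.

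Ge, R., Jin, C. and Zheng, Y. (2017). No spurious local minima in nonconvex low rank problems: A unified geometric analysis. In \emph{Proc. 34th International Conference on Machine Learning}.

Ge, R., Lee, J. D. and Ma, T. (2016). Matrix completion has no spurious local minimum. In \emph{Advances in Neural Information Processing Systems} \textbf{29}.

Hariri, E. (2026). Optimal matrix completion. arXiv:2611.40571.

Haviv, I. and Regev, O. (2017). The restricted isometry property of subsampled Fourier matrices. In \emph{Geometric Aspects of Functional Analysis}. Lecture Notes in Math. \textbf{2169}. Springer.

Keshavan, R. H., Montanari, A. and Oh, S. (2010). Matrix completion from a few entries. \emph{IEEE Trans. Inform. Theory} \textbf{56} 2980--2998.

Nesterov, Y. and Polyak, B. T. (2006). Cubic regularization of Newton method and its global performance. \emph{Math. Program.} \textbf{108} 177--205.

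Sun, R. and Luo, Z.-Q. (2016). Guaranteed matrix completion via non-convex factorization. \emph{IEEE Trans. Inform. Theory} \textbf{62} 6535--6579.

Yan, H., Cao, Y., Tong, Y., Zhang, Q., Lu, C., Hu, X. and Zhou, B. (2026). Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.

Zheng, Q. and Lafferty, J. (2016). Convergence analysis for rectangular matrix completion using Burer--Monteiro factorization and gradient descent. arXiv:1605.07051.
\endgroup

\end{document}
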